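\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\on}{\text{ on }}

\title{\bf\Large Analyticity and sharp two-sided bounds for the density\\
of the supremum of the linear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the heat equation on $[0,1]$ driven by additive space-time white noise. Dalang and Pu proved that two suprema associated with $u$ have $C^\infty$ densities on $]0,\infty[$, and bounded these densities from above in the upper tail. We show that the densities are real analytic, for suprema over general compact sets. For rectangles, we bound them from above and from below on the whole half-line. The density at $z$ of the supremum of the increment over a time interval of length $\delta$ is comparable, uniformly in $z>0$ and $\delta$, to $z^2\delta^{-1/2}$ times the Gaussian density of the terminal increment. For a rectangle of width $\delta_2>0$ resting on the line $t=0$, the density is $\exp(-(\kappa+o(1))\delta_2/z^2)$ as $z\downarrow0$, with a universal $\kappa$, and it is infinitely differentiable across the origin.
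\end{abstract}

\section{Introduction and main results}

By the reflection principle, the density of the maximum of a Brownian motion is twice that of its terminal value. For Gaussian fields without a Markov property, the available information mostly concerns regularity and upper tails; see \cite{Lif,Pit}. Malliavin calculus gives $C^\infty$ densities for the maximum of the Brownian sheet \cite{FN} and of fractional Brownian motion \cite{LZN}, and Dalang and Pu \cite{DP} carried this method over to the equation
\begin{equation}\label{she}
\partial_tu=\partial_x^2u+\dot W,\qquad t>0,\ x\in[0,1],\qquad u(0,\cdot)=0 .
\end{equation}
Here $\dot W$ is space-time white noise and the boundary conditions are of Neumann or Dirichlet type. We work with the continuous version of $u(t,x)=\int_0^t\int_0^1G(t-r,x,y)W(dr,dy)$, where $G$ is the Green kernel.

Fix $T>0$ and compact intervals $I\subset\,]0,T]$ and $J\subset\,]0,1[$. For $\delta_1,\delta_2\ge0$, set
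\[
F_1=u(s_0,y_0),\qquad F_2=\sup_{[s_0,s_0+\delta_1]\times[y_0,y_0+\delta_2]}u-F_1,\qquad
M_0=\sup_{[0,\delta_1]\times[y_0,y_0+\delta_2]}u .
\]
Write $p$, $p_{F_2}$ and $p_0$ for the densities of $F=(F_1,F_2)$, $F_2$ and $M_0$. It is proved in \cite{DP} that $p$ (with $\delta_2=0$) is $C^\infty$ on $\R\times]0,\infty[$, that $p_0$ is $C^\infty$ on $]0,\infty[$, and that for small $\delta=\delta_1^{1/2}+\delta_2$,
\begin{equation}\label{old}
p(z_1,z_2)\le \frac{C}{\sqrt\delta}\,e^{-cz_1^2-cz_2^2/\delta}\quad(z_2\ge\sqrt\delta),\qquad
p_0(z)\le \frac{C}{\sqrt\delta}\,e^{-cz^2/\delta}\quad(z\ge\sqrt\delta).
\end{equation}
The case of $F$ with $\delta_2>0$ is raised there as a question. For the equation on the line, Dalang, Nualart and Pu \cite{DNP} proved the existence of $p$ and the first bound in \eqref{old} for rectangles, again for $z_2$ at least of order $\sqrt\delta$. They even allow $F_1$ to come from a nonlinear equation. Karali, Stavrianidi, Tzirakis and Zoubouloglou \cite{KSTZ} proved that suprema of solutions of nonlinear equations have densities.

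We stay with \eqref{she}. Our aim is to replace smoothness by analyticity, and \eqref{old} by two-sided estimates valid at every level. Let $\mathcal O=[0,1]$ in the Neumann case and $\mathcal O=\,]0,1[$ in the Dirichlet case, and let $\Sigma_\eta=\{z\in\mathbb C:|\operatorname{Im}z|<\eta\operatorname{Re}z\}$.

\begin{theorem}\label{T1}
\begin{itemize}
\item[(a)] Let $K\subset\,]0,T]\times\mathcal O$ be compact and $\xi_0\in K$. On $\R\times]0,\infty[$, the vector $(u(\xi_0),\sup_Ku-u(\xi_0))$ has a density which extends holomorphically to $\mathbb C\times\Sigma_\eta$ for some $\eta>0$. The density on $]0,\infty[$ of its second component extends holomorphically to $\Sigma_\eta$.
\item[(b)] Let $K\subset[0,T]\times\mathcal O$ be compact and non-empty. On $]0,\infty[$, $\sup_Ku$ has a density which extends holomorphically to $\Sigma_\eta$ for some $\eta>0$.
\end{itemize}
\end{theorem}

This is proved in Section \ref{S4}. In the remaining theorems, $c$ and $C$ are positive constants depending only on $T,I,J$, and $f\asymp g$ means $cg\le f\le Cg$. For the vector studied in \cite{DP}, we obtain a substitute for the reflection principle that is exact up to a constant factor.

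\begin{theorem}\label{T2}
Let $\delta_2=0<\delta_1$, $[s_0,s_0+\delta_1]\subset I$ and $y_0\in J$. Let $q$ be the Gaussian density of $(u(s_0,y_0),u(s_0+\delta_1,y_0)-u(s_0,y_0))$, and let $q_2$ be its second marginal.
\begin{itemize}
\item[(a)] For all $z_2>0$ and $|z_1|\le\delta_1^{-1/4}$,
\[
p_{F_2}(z_2)\asymp\frac{z_2^2}{\delta_1^{1/2}}\,q_2(z_2),\qquad
p(z_1,z_2)\asymp\frac{z_2^2}{\delta_1^{1/2}}\,q(z_1,z_2).
\]
\item[(b)] For each $z_1\in\R$, $\lim_{z_2\downarrow0}p(z_1,z_2)/z_2^2$ exists in $]0,\infty[$. In particular, the extension of $p$ by zero is not $C^2$ on $\R^2$.
\end{itemize}
\end{theorem}

The next result covers all $z_1$ and all rectangles, including spatial intervals. Let $\sigma$ be the larger and $\sigma_-$ the smaller of $\delta_1^{1/4}$ and $\delta_2^{1/2}$. Put $\alpha=3$ if $\sigma=\delta_1^{1/4}$, and $\alpha=1$ otherwise.

\begin{theorem}\label{T3}
There is a universal $\beta\in[3,\infty[$ with the following property. Suppose that $\sigma>0$ and $[s_0,s_0+\delta_1]\times[y_0,y_0+\delta_2]\subset I\times J$, and put $\Upsilon(z)=(z/\sigma)^\alpha(1\wedge (z/\sigma_-))^{\beta-\alpha}$, where $z/0=\infty$. Then for all $z_1\in\R$ and $z_2>0$,
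\[
c\,\frac{\Upsilon(z_2)}{z_2}\,e^{-C(z_1^2+z_2^2/\sigma^2)}\le p(z_1,z_2)\le
C\,\frac{\Upsilon(z_2)}{z_2}\,e^{-c(z_1^2+z_2^2/\sigma^2)} .
\]
\end{theorem}

Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S6}. The density of $M_0$ behaves quite differently near the origin.

\begin{theorem}\label{T4}
There are universal $\gamma\in[3,\infty[$ and $\kappa\in\,]0,\infty[$ with the following properties. Let $0<\delta_1\le T$, $[y_0,y_0+\delta_2]\subset J$ and $N=\delta_2/\delta_1^{1/2}\ge0$.
\begin{itemize}
\item[(a)] For all $w>0$, we have $\Theta_C(w)\le\delta_1^{1/4}p_0(\delta_1^{1/4}w)\le\Theta_c(w)$, where
\[
\Theta_b(w)=b^{-1}(1+N)\,w^{\gamma-1}\exp\Big(-bw^2-bNw^{-2}e^{-w^2/b}\Big).
\]
\item[(b)] If $\delta_2>0$, then $\lim_{z\downarrow0}z^2\log p_0(z)=-\kappa\delta_2$, and the extension of $p_0$ by zero is $C^\infty$ on $\R$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{S7}.

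\begin{remark}\rm
Theorems \ref{T3} and \ref{T4} imply \eqref{old}. They also show that the Gaussian decay of $p_0$ is governed by $\delta_1^{1/2}$ and not by $\delta_1^{1/2}+\delta_2$. In Theorems \ref{T3} and \ref{T4}(a), unlike in Theorem \ref{T2}, the constants in the exponentials differ on the two sides. We do not compute $\beta$, $\gamma$ or $\kappa$. The number $\gamma/4$ is the transient persistence exponent of Krug et al.\ \cite{Krug}, whose simulations give about $1.55$; the comparison $\gamma\ge3$ also goes back to that paper. Our methods are Gaussian and do not address nonlinear equations.
\end{remark}

The exponent $3$ comes from Molchan's theorem \cite{Mol}: a fractional Brownian motion of index $\mathsf H$ stays below $1$ on $[0,t]$ with probability $t^{\mathsf H-1+o(1)}$. This was refined in \cite{Aur}, and sharp asymptotics are given in the recent preprints \cite{Mon,Sharp}. The first of these also works with Gaussian laws conditioned to stay below a barrier. The density of the maximum of this process is studied perturbatively in \cite{DW}. We claim nothing new about its persistence. We need such estimates for two-parameter fields and perturbed barriers, so we prove them directly, using only Molchan's exponent from these works.

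Analyticity comes from an inclusion--exclusion expansion whose terms are made entire by Cameron--Martin shifts. The bounds come from estimates on distribution functions that are precise enough to be differentiated by log-concavity. The use of concavity to study densities of Gaussian suprema is classical \cite{Lif}.

\section{Elements of Gaussian analysis}

We write $\Gamma_Z$ for the covariance of $Z$, and $\cN,\cN',\cN_n$ for independent standard normal variables, independent of the fields under consideration.

\begin{theorem}\label{tools}
Let $Z$ be a centered Gaussian vector in $\R^n$.
\begin{itemize}
\item[(a)] {\rm(Slepian; see \cite{Lif})} If $Z'$ is centered Gaussian with the same variances and $\Gamma_Z\le\Gamma_{Z'}$ entrywise, then $\P\{Z\le w\}\le\P\{Z'\le w\}$ for all $w\in\R^n$. In particular, if $\Gamma_Z\ge0$ entrywise, then $\P\{Z\le w\on K'\cup K''\}\ge\P\{Z\le w\on K'\}\P\{Z\le w\on K''\}$.
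\item[(b)] {\rm(Pr\'ekopa \cite{Pre})} The function $w\mapsto\P\{Z\le w\}$ is log-concave.
\item[(c)] {\rm(Harg\'e \cite{Har})} If $A$ is convex, $\P\{Z\in A\}>0$ and $\mu=\E[Z\mid Z\in A]$, then $\E[f(Z-\mu)\mid Z\in A]\le\E f(Z)$ for every convex $f$.
\item[(d)] {\rm(Chen, Dafnis and Paouris \cite[Theorem 1]{CDP})} If $\Gamma_Z\le k\operatorname{diag}(\Var Z_i)$ as quadratic forms, then $\P\{Z\le w\}\le\prod_i\P\{Z_i\le w_i\}^{1/k}$.
\end{itemize}
\end{theorem}

Parts (a) and (b) pass to continuous fields through finite subsets. We also use three standard facts about a centered continuous Gaussian field $Z$ on a compact set \cite{Lif}. First, $\P\{\sup|Z|\le z\}>0$ for all $z>0$. Second, Borell's inequality: $\P\{\sup Z>\E\sup Z+a\}\le\exp(-a^2/(2\sup\Var Z))$ for $a\ge0$. Third, let
\[
|\xi|=\max(|t|^{1/2},|x|),\qquad \xi=(t,x).
\]
If $\E(Z(\xi)-Z(\xi'))^2\le C|\xi-\xi'|$, then by Dudley's bound the oscillation of $Z$ over a set of diameter $r$ has $L^k$ norm at most $C_k\sqrt r$.

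A function $h$ is a \emph{shift} of a centered field $X$, linear in $W$, if $h(\xi)=\E[X(\xi)W(\dot h)]$ for some $\dot h\in L^2(\R_+\times[0,1])$. Let $\|h\|$ be the least norm of such an $\dot h$.

\begin{lemma}\label{CM}
Let $h,h_1,h_2$ be shifts of $X$ and let $B$ be a Borel set of continuous functions.
\begin{itemize}
\item[(a)] $\P\{X\in B\}^2\le e^{\|h\|^2}\P\{X+h\in B\}\P\{X-h\in B\}$.
\item[(b)] The function $f(a)=\P\{X+a_1h_1+a_2h_2\in B\}$ extends to an entire function on $\mathbb C^2$, and $|f(a+ib)|\le f(a)\exp(b_1^2\|h_1\|^2+b_2^2\|h_2\|^2)$ for $a,b\in\R^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The Cameron--Martin formula reads $\P\{X+h\in B\}=\E[1_B(X)\exp(W(\dot h)-\frac12\int\dot h^2)]$. Part (a) follows by the Cauchy--Schwarz inequality. For (b), take $\dot h=\sum_j(a_j+ib_j)\dot h_j$ on the right-hand side. The imaginary part multiplies the modulus of the integrand by $\exp(\frac12\int(b_1\dot h_1+b_2\dot h_2)^2)$.
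\end{proof}

Finally, let $H=e^{-\Lambda}$ be a log-concave distribution function, positive and differentiable on $]0,\infty[$. For $0<z_-<z<z_+$, convexity gives
\begin{equation}\label{conv}
H'(z)=|\Lambda'(z)|H(z),\qquad
\frac{\Lambda(z)-\Lambda(z_+)}{z_+-z}\le|\Lambda'(z)|\le\frac{\Lambda(z_-)-\Lambda(z)}{z-z_-}.
\end{equation}

\section{Preliminaries}\label{S3}

\subsection{Two self-similar fields}

Let $G^\R(r,x)=(4\pi r)^{-1/2}e^{-x^2/(4r)}$ and
\[
D(t,x)=\tfrac12\E\big|x+\sqrt{2|t|}\,\cN\big|=\frac{|x|}2+\int_0^{|t|}G^\R(r,x)\,dr
=\frac1{4\pi^2}\iint\frac{|e^{i(\tau t+\lambda x)}-1|^2}{\tau^2+\lambda^4}\,d\tau\,d\lambda .
\]
The function $D$ is even in each variable and nondecreasing in $|t|$. The first expression then gives $D(\xi+\xi')\le D(\xi)+D(\xi')$ and $|\xi|/2\le D(\xi)\le2|\xi|$. Let $Y$ be the centered continuous Gaussian field on $\R^2$ with
\[
\Gamma_Y(\xi,\xi')=\tfrac12\big(D(\xi)+D(\xi')-D(\xi-\xi')\big).
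\]
Up to constant factors, $Y(\cdot,0)$ is a fractional Brownian motion of index $1/4$ and $Y(0,\cdot)$ is a Brownian motion. Let $v$ be the solution of \eqref{she} on the whole line. For $\xi=(t,x)$ and $\xi'=(s,y)$,
\begin{equation}\label{cov}
\Gamma_u(\xi,\xi')=\frac12\int_{|t-s|}^{t+s}G(r,x,y)\,dr,\qquad
\Gamma_v(\xi,\xi')=\frac{D(t+s,x-y)-D(t-s,x-y)}2 .
\end{equation}
Since $0\le G(r,x,y)\le CG^\R(r,x-y)$ for $r\le 2T$, for $t,s\le T$ we have
\begin{equation}\label{decay}
0\le\Gamma_u(\xi,\xi')\le C\sqrt{t\wedge s}\;e^{-(x-y)^2/(4(t+s))}.
\end{equation}
The same bound holds for $\Gamma_v$ at all times.

Let $Z\in\{Y,v\}$. Put $d(\xi)=|\xi|$ if $Z=Y$, and $d(t,x)=\sqrt t$ if $Z=v$. The field $Z(\lambda^2t,\lambda x)$ has the law of $\sqrt\lambda Z(t,x)$, and the properties of $D$ give
\begin{equation}\label{model}
\Gamma_Z\ge0,\qquad\Var Z(\xi)\asymp d(\xi),\qquad
|\Gamma_Z(\xi,\xi'')-\Gamma_Z(\xi',\xi'')|\le2|\xi-\xi'| .
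\end{equation}
The values of $Z$ at distinct points of $\{d>0\}$ form a nondegenerate vector. For $Y$ this holds because the spectral density is positive, and for $v$ because smooth bump functions supported in $\{t>0\}$ belong to its Cameron--Martin space.

The \emph{cells} of size $r_Q=2^k$, $k\in\mathbb Z$, are the annulus $Q=\{2^k\le d\le2^{k+1}\}$ if $Z=Y$, and the boxes $Q=[4^k,4^{k+1}]\times[j2^k,(j+1)2^k]$, $j\in\mathbb Z$, if $Z=v$.

\subsection{The two settings}

We treat $F$ and $M_0$ together by means of the following notation.
\begin{itemize}
\item[(I)] $K$ and $\xi_0=(s_0,y_0)$ are as in Theorem \ref{T1}(a). Put $m=\Gamma_u(\cdot,\xi_0)/\Gamma_u(\xi_0,\xi_0)-1$ and $X=u-u(\xi_0)(1+m)$. Then $X$ is independent of $u(\xi_0)$, and $u-u(\xi_0)=X+u(\xi_0)m$. The model is $Z=Y(\cdot-\xi_0)$, with $d$ and the cells translated by $\xi_0$. Let $\varrho=((t-s_0)^2+(x-y_0)^4)^{1/4}$, so that $d\le\varrho\le2d$.
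\item[(II)] $K$ is as in Theorem \ref{T1}(b), $X=u$ and $m=0$. The model is $Z=v$.
\end{itemize}
We call $K$ \emph{interior} if $K\subset I\times J$ in setting (I), or $K\subset[0,T]\times J$ in setting (II). Define
\[
H(z_1,z)=\P\{X+z_1m\le z\on K\}.
\]
In (I), this is the distribution function of $\sup_Ku-u(\xi_0)$ given $u(\xi_0)=z_1$. In (II), it is that of $\sup_Ku$. We omit $z_1$ when it is fixed or irrelevant.

The standard bound $\E(u(\xi)-u(\xi'))^2\le C|\xi-\xi'|$ is inherited by $X$, and $X=m=0$ where $d=0$. Hence
\begin{equation}\label{dud}
\Var X\le Cd,\qquad \E\sup_{Q\cap K}|X|\le C\sqrt{r_Q}.
\end{equation}

Let $L=\partial_t-\partial_x^2$. Suppose that $\varphi$ is smooth, has compact support, vanishes at $t=0$ and satisfies the boundary conditions. As in \cite{DP}, uniqueness for the heat equation gives $\E[u(\xi)W(L\varphi)]=\varphi(\xi)$. So $\varphi$ is a shift of $X$ with $\|\varphi\|\le\|L\varphi\|_{L^2}$, provided in (I) that $\varphi(\xi_0)=0$.

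Fix a smooth compactly supported $\chi$ equal to $1$ near $K$, which in (I) vanishes near $t=0$. We take $\chi=0$ near $x\in\{0,1\}$ if $K$ avoids these lines, and $\chi$ independent of $x$ otherwise. For interior $K$, it depends only on $T,I,J$. In (I), $\E[XW(-L\chi)]=m$ on $K$, so $m$ is a shift of $X$ on $K$.

A bump of height $1$ and parabolic radius $r$ has $\|L\varphi\|_{L^2}^2\le C/r$. By the Cauchy--Schwarz inequality, it follows that for interior $K$,
\begin{equation}\label{varlow}
\Var X(\xi)\ge c\,d(\xi).
\end{equation}
In the same way, for $s_0\le t'<t$ in $I$ and $y_0\in J$, a bump at $(t,y_0)$ that vanishes up to time $t'$ gives, in (I),
\begin{equation}\label{inclow}
\Var(u(t,y_0)-u(t',y_0))\ge\Var(X(t,y_0)-X(t',y_0))\ge c\sqrt{t-t'} .
\end{equation}

The next lemma is a two-parameter variant of the decomposition of Lei and Nualart \cite{LN}.

\begin{lemma}\label{dec}
Let $K$ be interior. Put $\rho_0=d$ in {\rm(I)} and $\rho_0=t$ in {\rm(II)}. Then $|m|\le C\rho_0$. Moreover, there are continuous $f_n,\tilde f_n$ with $|f_n|+|\tilde f_n|\le b_n\rho_0$ and $\sum b_n\le C$ such that $X+S$ and $Z+\tilde S$ have the same law on $K$, where $S=\sum\cN_nf_n$ and $\tilde S=\sum\cN_n\tilde f_n$.
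\end{lemma}
\begin{proof}
By the method of images, $R(t,x,y)=\int_0^{|t|}(G(r,x,y)-G^\R(r,x-y))\,dr$ is smooth on $\R\times]0,1[^2$. It is even in $t$. By \eqref{cov}, $\Gamma_u-\Gamma_v=\frac12(R(t+s,x,y)-R(t-s,x,y))$, which vanishes when $ts=0$. Hence
\[
\Gamma_u=-\tfrac12D(\xi-\xi')+k(\xi,\xi')\ \text{ in (I)},\qquad
\Gamma_u=\Gamma_v+ts\,k(\xi,\xi')\ \text{ in (II)},
\]
where $k$ is symmetric and smooth near $(I\times J)^2$, respectively $([0,T]\times J)^2$. This gives the bound on $m$.

Cut off $k$, periodize it, and expand it as $\sum c_{ij}e_i\otimes e_j$ in a real trigonometric basis. The $c_{ij}$ are symmetric and decay rapidly, and $k=\frac14\sum c_{ij}[(e_i+e_j)^{\otimes2}-(e_i-e_j)^{\otimes2}]$. Thus $k=\sum\tilde\varphi_n^{\otimes2}-\sum\varphi_n^{\otimes2}$, where the $C^1$ norms of the $\varphi_n$ and $\tilde\varphi_n$ are summable. In (II), take $f_n=t\varphi_n$ and $\tilde f_n=t\tilde\varphi_n$. In (I), take $f_n=\varphi_n-\varphi_n(\xi_0)$ and $\tilde f_n=\tilde\varphi_n-\tilde\varphi_n(\xi_0)$, and add the term $f_0=(\Var u(\xi_0))^{1/2}m$. In both cases the covariances of $X+S$ and $Z+\tilde S$ agree.
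\end{proof}

\section{Analyticity of the densities}\label{S4}

In this section, constants may depend on $K$ and $\xi_0$. Let $r_0\le1$ be a sufficiently small power of $2$. Let $\mathcal Q$ be the family of cells of size less than $r_0$ that meet $K$. These cells cover $K\cap\{0<d<r_0\}$, and at most $C/r$ of them have size $r$. For finite $\cS\subset\mathcal Q$, put $V_\cS=\sum_{Q\in\cS}r_Q^{-1}$. The point of the next lemma is that $V_\cS$ controls both the probability that $X$ is large in every cell of $\cS$ and the cost of shifting $X$ on these cells.

\begin{lemma}\label{cells}
There are $c_0,c_1,C_1>0$, independent of $r_0$ and $\cS$, with the following properties.
\begin{itemize}
\item[(a)] If $z>0$ and $r_0\le c_0z^2$, then $\P\{\sup_{Q\cap K}X>z/2\text{ for all }Q\in\cS\}\le e^{-c_1z^2V_\cS}$.
\item[(b)] There is a shift $h_\cS$, equal to $1$ on $K\cap\{d\ge r_0\}$ and on $K\cap Q$ for each $Q\in\cS$, with $\|h_\cS\|^2\le C_1(r_0^{-2}+V_\cS)$.
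\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $\cS\neq\emptyset$. The event implies $\Xi>zV_\cS/2$, where $\Xi$ is the supremum of $\sum_{Q\in\cS}r_Q^{-1}X(\xi_Q)$ over all choices of $\xi_Q\in Q\cap K$. By \eqref{dud}, $\E\,\Xi\le C\sqrt{r_0}\,V_\cS\le zV_\cS/4$ if $c_0$ is small. By Borell's inequality, it suffices to show that each of these sums has variance at most $CV_\cS$.

In (I) there is one cell of each size, so the variance is at most $C(\sum_{Q\in\cS}r_Q^{-1/2})^2\le CV_\cS$. In (II), \eqref{decay} bounds it by
\[
C\sum_{Q\in\cS}\frac1{r_Q}\sum_{Q'\in\cS:\,r_{Q'}\ge r_Q}\frac{r_Q}{r_{Q'}}
\exp\Big(-\frac{(x_Q-x_{Q'})^2}{32\,r_{Q'}^2}\Big)\le CV_\cS ,
\]
where $x_Q$ is the spatial coordinate of $\xi_Q$, and we sum first over the $Q'$ of a given size.

(b) Let $\theta$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty[$. All cutoffs take values in $[0,1]$.

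In (I), take $h_\cS=\chi\,\theta(\varrho/r)$, where $r$ is the least of $r_0$ and the $r_Q$, $Q\in\cS$. Then $\|h_\cS\|^2\le C/r$. The boundary conditions hold: for small $r_0$, the set $\{\varrho\le r\}$ can meet a lateral boundary only if $\xi_0$ lies on it, and then $\partial_x\varrho^4=0$ there.

In (II), let $\theta_Q(t,x)=\theta_1(4^{-k}t)\theta_2(2^{-k}x-j)$ for the cell with indices $k,j$. Here $\theta_1,\theta_2$ are smooth, equal to $1$ on $[1,4]$ and $[-\frac14,\frac54]$, and supported in $[\frac12,5]$ and $[-\frac12,\frac32]$, respectively. Since $\theta_2'$ vanishes at the integers, $\partial_x\theta_Q=0$ at $x\in\{0,1\}$. Take
\[
h_\cS=\chi\Big[1-\big(1-\theta(t/r_0^2)\big)\prod_{Q\in\cS}(1-\theta_Q)\Big].
\]
Near any point, boundedly many factors are non-constant, and each such factor $f$ satisfies $|\partial_tf|+|\partial_xf|^2+|\partial_x^2f|\le C/t$. So $|Lh_\cS|\le C/t$ on the strip $r_0^2/2\le t\le r_0^2$ and on the supports of the $\theta_Q$, and $|Lh_\cS|\le C$ elsewhere. The strip contributes at most $Cr_0^{-2}$ to $\|Lh_\cS\|_{L^2}^2$. The support of $\theta_Q$ contributes at most $Cr_Q^{-4}r_Q^3$.
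\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $R,\epsilon>0$. Choose $r_0\le c_0\epsilon^2$ so small that $R|m|\le\epsilon/2$ on $K\cap\{d\le r_0\}$. Let $B_\cS$ be the set of continuous $f$ such that $f\le0$ on $K\cap\{d\ge r_0\}$ and $\sup_{Q\cap K}f>0$ for all $Q\in\cS$. Put
\[
H_\cS(z_1,z)=\P\{X+z_1m-z\in B_\cS\}=\P\{X+z_1m-zh_\cS\in B_\cS\}.
\]
For real $|z_1|<R$ and $z>\epsilon$, Lemma \ref{cells}(a) gives $H_\cS\le e^{-c_1z^2V_\cS}$. Moreover,
\begin{equation}\label{sum}
\sum_\cS e^{-c_1\epsilon^2V_\cS/2}=\prod_{Q\in\mathcal Q}\big(1+e^{-c_1\epsilon^2/(2r_Q)}\big)
\le\exp\Big(C\sum_{k\ge0}2^ke^{-c_1\epsilon^22^{k-1}}\Big)\le e^{C/\epsilon^2}.
\end{equation}
So the inclusion--exclusion series converges absolutely, and $H=\sum_\cS(-1)^{|\cS|}H_\cS$ for these $z_1,z$.

By Lemmas \ref{CM}(b) and \ref{cells}(b), each $H_\cS$ is entire. Let $\eta^2=c_1/(2C_1)$. For complex $|z_1|<R$ and $z\in\Sigma_\eta$ with $\operatorname{Re}z>\epsilon$, the same lemmas give
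\[
|H_\cS(z_1,z)|\le\exp\big(R^2\|m\|^2+C_1(\operatorname{Im}z)^2r_0^{-2}-c_1\epsilon^2V_\cS/2\big).
\]
By \eqref{sum}, the series converges locally uniformly on this convex domain. Since $\eta$ does not depend on $R$ or $\epsilon$, the identity theorem yields a holomorphic extension of $H$ to $\mathbb C\times\Sigma_\eta$.

The density in (b) is $\partial_zH$. The joint density in (a) is $\partial_zH$ multiplied by the Gaussian density of $u(\xi_0)$. For the second component alone, repeat the argument of setting (I) with $u-u(\xi_0)$ in place of $X$ and $m=0$.
\end{proof}

In (II), for $|z|\le1$ we may take $\epsilon=\frac12\operatorname{Re}z$ and $r_0\asymp\epsilon^2$. This gives a bound that we need later:
\begin{equation}\label{growth}
|H(z)|\le e^{C/|z|^2},\qquad z\in\Sigma_\eta,\ |z|\le1 .
\end{equation}

\section{Estimates for the lower tail probabilities}

Let $Z\in\{Y,v\}$. For a bounded set $K$ and continuous functions $w,f$, put
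\[
P_K(w)=\P\{Z\le w\on K\},\qquad [f]_K=\sum_{Q:\,Q\cap K\ne\emptyset}r_Q^{-1/2}\sup_{Q\cap K}|f| .
\]

\subsection{Moving the barrier}

Suppose that $K\subset\{d>0\}$ is finite. Then $\Psi=\log P_K$ is smooth and concave on $\R^K$. We view $\nu=\nabla\Psi(w)\ge0$ as a measure on $K$. Differentiating the Gaussian density gives $\nu=-\Gamma^{-1}\E[Z|_K\mid Z\le w\on K]$, where $\Gamma$ is the covariance matrix of $Z|_K$. By linear regression, for every point $\xi$,
\begin{equation}\label{mean}
\mu(\xi):=\E[Z(\xi)\mid Z\le w\on K]=-\sum_{\xi'\in K}\Gamma_Z(\xi,\xi')\nu(\xi').
\end{equation}

\begin{prop}\label{wall}
For each $b\ge0$ there is $C_b$ such that, whenever $w\ge-b\sqrt d$ and $f\ge0$ on a bounded set $K$,
\[
P_K(w+f)\le e^{C_b[f]_K}P_K(w).
\]
If $K\subset\{d>0\}$ is finite, then $\nu(Q)\le C_br_Q^{-1/2}$ for every cell $Q$.
\end{prop}
\begin{proof}
We start with the second claim. By \eqref{model}, $Q\cap K$ is a union of boundedly many sets $Q'$ such that $\Gamma_Z\ge a^2$ on $Q'\times Q'$, where $a=c\sqrt{r_Q}$. There is $B=B(b)\ge1$ such that $\E\max_{Q'}|Z|\le Ba$ and $w\ge-Ba$ on $Q'$.

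Suppose that $\nu(Q')>4B/a$. Since $\Gamma_Z\ge0$, \eqref{mean} gives $\mu<-4Ba$ on $Q'$. Condition on $\{Z\le w\on K\}$. By the inequalities of Harg\'e and Markov, $\max_{Q'}|Z-\mu|\le2Ba$ with conditional probability at least $\frac12$. On that event, $Z\le w-Ba$ on $Q'$. By concavity,
\[
-\log2\le\Psi(w-Ba1_{Q'})-\Psi(w)\le-Ba\,\nu(Q')<-4,
\]
which is absurd. This proves the bound on $\nu(Q)$.

For finite $K$, the first claim now follows from $\Psi(w+f)\le\Psi(w)+\int f\,d\nu$. In general, points with $d=0$ impose no constraint, and we let finite sets increase to a dense subset of $K\cap\{d>0\}$.
\end{proof}

\subsection{Factorization and exact powers}

The next proof separates two blocks by adding independent normal variables and applying Slepian's inequality. This device is familiar in the study of persistence; see for instance \cite{DM}. By Proposition \ref{wall}, it costs only a constant factor here.

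\begin{prop}\label{fact}
Let $K$ be bounded and $0<z\le\sqrt r$. If $Z=v$, assume that $K\subset\R_+\times[0,r]$. Put $K'=K\cap\{d\le r\}$ and $K''=K\setminus K'$. With universal constants,
\[
P_{K''}(0)\asymp P_K(\sqrt r),\qquad P_K(z)\asymp P_{K'}(z)P_K(\sqrt r).
\]
\end{prop}
\begin{proof}
The cells meeting $K''$ have size at least $r/2$, and there are boundedly many of each size. So $[\sqrt r]_{K''}\le C$, and Proposition \ref{wall} gives $P_{K''}(0)\asymp P_{K''}(z)\asymp P_{K''}(\sqrt r)$. By scaling, $P_{K'}(\sqrt r)\ge c$. Slepian's inequality then gives $P_{K''}(\sqrt r)\asymp P_K(\sqrt r)$, and also $P_K(z)\ge P_{K'}(z)P_{K''}(z)$. It remains to reverse the last inequality.

Put $f=2d/\sqrt r$ if $Z=Y$, and $f=t\,r^{-3/2}$ if $Z=v$. Then $[f]_{K'}\le C\sum_{2^k\le r}(2^k/r)^{1/2}\le C$; for $v$, we use that at most $Cr2^{-k}$ cells of size $2^k$ meet $K'$. Also, $\Gamma_Z(\xi,\xi')\le f(\xi)\sqrt r$ on $K'\times K''$. For $Y$ this follows from \eqref{model}. For $v$ it follows from $\Gamma_v\le(\sqrt{s+t}-\sqrt{s-t})/(2\sqrt\pi)\le t/\sqrt s$, valid for $t\le s$.

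Let $Z^*$ be an independent copy of $Z$. Consider two fields, both equal to $Z+\cN f$ on $K'$. On $K''$, the first is $Z+\cN'\sqrt r$ and the second is $Z^*+\cN\sqrt r$. They have the same covariances within each block, and the second has larger covariances between the blocks. Apply Slepian's inequality and restrict the first field to $\{\cN\le0,\cN'\le0\}$. Together with Proposition \ref{wall}, this gives
\[
\tfrac14P_K(z)\le\E\big[P_{K'}(z-\cN f)P_{K''}(z-\cN\sqrt r)\big]\le\E\big[e^{C|\cN|}\big]P_{K'}(z)P_{K''}(z).\qedhere
\]
\end{proof}

Put $\Pi_Z(a,\ell)=\P\{Z\le1\on[0,a^2]\times[0,\ell]\}$. By scaling, the same probability at level $z$ equals $\Pi_Z(a/z^2,\ell/z^2)$. So for $r\ge1$, and $\ell\le r$ if $Z=v$,
\begin{equation}\label{factor}
\Pi_Z(a,\ell)\asymp\Pi_Z(a\wedge r,\ell\wedge r)\,\Pi_Z(a/r,\ell/r).
\end{equation}

\begin{prop}\label{powers}
There are $\beta,\gamma\in[3,\infty[$ such that, for $a\ge1$ and $0\le\ell\le1$,
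\[
\Pi_Y(a,\ell)\asymp a^{-3/2},\quad\Pi_Y(\ell,a)\asymp a^{-1/2},\quad
\Pi_Y(a,a)\asymp a^{-\beta/2},\quad\Pi_v(a,\ell)\asymp a^{-\gamma/2}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: $\ell=0$.} By \eqref{factor}, each of the four positive nonincreasing functions $f(a)$ satisfies $f(aa')\asymp f(a)f(a')$ for $a,a'\ge1$. By Fekete's lemma, $\log f(a)/\log a$ has a finite limit $-\lambda$. Letting $n\to\infty$ in $|\log f(a)-n^{-1}\log f(a^n)|\le C$ gives $f(a)\asymp a^{-\lambda}$. Molchan's theorem and the reflection principle identify the first two exponents, and $\beta\ge3$ by inclusion.

For $0<s\le1$, the correlations between times $s$ and $1$ of $v(\cdot,0)$ and $Y(\cdot,0)$ are
\[
\frac{\sqrt{1+s}-\sqrt{1-s}}{\sqrt2\,s^{1/4}}\qquad\text{and}\qquad\frac{1+\sqrt s-\sqrt{1-s}}{2s^{1/4}} .
\]
The first is at most the second, because
\[
\sqrt{2+2s}-1-\sqrt s=\frac{(1-\sqrt s)^2}{\sqrt{2+2s}+1+\sqrt s}\le(\sqrt2-1)\sqrt{1-s}.
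\]
Slepian's inequality at level $0$ and the first claim of Proposition \ref{fact}, with $r=1$, give $\Pi_v(a,0)\le C\Pi_Y(a,0)$. Hence $\gamma\ge3$.

\emph{Step 2: thickening.} By monotonicity, it remains to show that $P_K(1)\ge cP_{K_0}(1)$, where $K$ is one of the three rectangles with $\ell=1$ and $K_0$ is the corresponding segment with $\ell=0$. Let $\bar\xi$ be the projection of $\xi\in K$ on $K_0$. For $r\ge1$, let $K_r=\{\xi\in K:d(\bar\xi)\ge r\}$. Let $E\subset K_r$ be finite, with projection $\bar E$, and put $A=\{Z\le-d^{1/4}\on\bar E\}$.

Since $[1+d^{1/4}]_{\bar E}\le C$, Proposition \ref{wall} with $b=1$ gives $\P(A)\ge cP_{K_0}(1)$, and $\nu(\bar E)\le C$ for the measure associated with $A$. Let $\Delta(\xi)=Z(\xi)-Z(\bar\xi)$. By \eqref{mean} and \eqref{model}, $|\E[\Delta(\xi)\mid A]|\le C$. Cutting $K$ into unit squares gives
\[
\E\sup_{K_r}\big(|\Delta(\xi)|\,d(\bar\xi)^{-1/4}\big)^{16}\le C\sum_{j\ge0}\max(r,\sqrt j)^{-4}\le Cr^{-2}.
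\]
By Harg\'e's inequality, $\E[\max_E|\Delta(\xi)|d(\bar\xi)^{-1/4}\mid A]\le Cr^{-1/8}$. Fix a universal $r$ for which this is at most $\frac12$. Then $\P\{Z\le0\on E\mid A\}\ge\frac12$. As $E$ is arbitrary, $P_{K_r}(1)\ge cP_{K_0}(1)$. The set $K\setminus K_r$ lies in a fixed compact set, so Slepian's inequality completes the proof.
\end{proof}

\subsection{Comparison with the solution}

From now on, $K$ is the interior rectangle defining $F_2$ in setting (I), or $M_0$ in setting (II), and $Z$ is the corresponding model. Put $\rho=\varrho/\sigma$ in (I) and $\rho=t$ in (II). For continuous $g$, let $\|g\|_\rho$ be the least $b$ such that $|g|\le b\rho$ on $K$.

\begin{prop}\label{comp}
For all $z>0$ and all $g$ with $\|g\|_\rho<\infty$,
\[
c\,e^{-C\|g\|_\rho^2}P_K(z)\le\P\{X\le z+g\on K\}\le C\,e^{C\|g\|_\rho}P_K(z).
\]
\end{prop}
\begin{proof}
We have $\rho\le C\sqrt d$ and $[\rho]_K\le C$; in (I), this uses $d\le\sigma^2$ on $K$. Also, $\rho$ is a shift of $X$ on $K$ with $\|\rho\|\le C$. In (II), use $t\chi$. In (I), $\varrho$ equals on $K$ the sum over $2^k\le4\sigma^2$ of the functions $\chi\varrho\,(\theta(2^{-k}\varrho)-\theta(2^{-k-1}\varrho))$. These are shifts of norm at most $C2^{k/2}$, so $\|\varrho\|\le C\sigma$.

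By Lemma \ref{dec} and Jensen's inequality, all exponential moments of $\|S\|_\rho$ and $\|\tilde S\|_\rho$ are bounded uniformly in $K$. Choose a constant $b$ such that each of these norms is at most $b$ with probability at least $\frac12$. For $\lambda\in\R$, put $\psi(\lambda)=\P\{X\le z+\lambda\rho\on K\}/P_K(z)$. For $\lambda\ge0$, Lemma \ref{dec} and Proposition \ref{wall} give
\[
\tfrac12\psi(\lambda)\le\frac{\P\{Z+\tilde S\le z+(\lambda+b)\rho\on K\}}{P_K(z)}
\le\E e^{C(\lambda+b+\|\tilde S\|_\rho)}\le Ce^{C\lambda}.
\]
This is the upper bound. The same two results give
\[
\E\,\psi(\|S\|_\rho)\ge\frac{\P\{X+S\le z\on K\}}{P_K(z)}\ge\frac{P_K(z-b\rho)}{2P_K(z)}\ge c .
\]
By the upper bound, the event $\{\|S\|_\rho>\lambda_1\}$ contributes at most $c/2$ to the left-hand side when $\lambda_1$ is a large constant. Since $\psi$ is nondecreasing, $\psi(\lambda_1)\ge c/2$. Finally, for $\lambda\ge0$, Lemma \ref{CM}(a) with $h=(\lambda+\lambda_1)\rho$ yields
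\[
\psi(-\lambda)\ge e^{-C(\lambda+\lambda_1)^2}\frac{\psi(\lambda_1)^2}{\psi(\lambda+2\lambda_1)}\ge c\,e^{-C\lambda^2}.\qedhere
\]
\end{proof}

\section{Two-sided bounds on the density of $F$}\label{S6}

We work in setting (I). Fix $z_1$, and put $\zeta=\sigma|z_1|$ and $H(z)=H(z_1,z)$. The function $H$ is log-concave by Theorem \ref{tools}(b).

\subsection{Proof of Theorem \ref{T3}}

\begin{prop}\label{dens}
For all $z>0$,
\[
c\,e^{-C(\zeta^2+z^2/\sigma^2)}\le\frac{zH'(z)}{\Upsilon(z)}\le C\,e^{C\zeta-c(z/\sigma-C\zeta)_+^2}.
\]
\end{prop}
\begin{proof}
For $z\le\sigma$, we have $P_K(z)=\Pi_Y(\delta_1^{1/2}/z^2,\delta_2/z^2)\asymp\Upsilon(z)$. If $z\ge\sigma_-$, this is Proposition \ref{powers}. If $z<\sigma_-$, apply \eqref{factor} with $r=\sigma_-^2/z^2$ first. Since $\|z_1m\|_\rho\le C\zeta$, Proposition \ref{comp} gives
\begin{equation}\label{small}
c\,e^{-C\zeta^2}\Upsilon(z)\le H(z)\le Ce^{C\zeta}\Upsilon(z),\qquad z\le\sigma .
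\end{equation}
On $K$, we have $|z_1m|\le C\sigma\zeta$, $\Var X\le C\sigma^2$ and $\E\sup X\le C\sigma$. By \eqref{varlow}, $\Var X\ge c\sigma^2$ at the corner opposite $\xi_0$. Using this point for the lower bound and Borell's inequality for the upper bound,
\begin{equation}\label{large}
c\,e^{-C(\zeta^2+z^2/\sigma^2)}\le1-H(z)\le Ce^{-c(z/\sigma-C\zeta)_+^2},\qquad z>0 .
\end{equation}
Note that $\Upsilon(\sigma)=1$ and $\lambda\Upsilon(z)\le\Upsilon(\lambda z)\le\lambda^\beta\Upsilon(z)$ for $\lambda\ge1$.

\emph{Upper bound.} By \eqref{conv}, $zH'(z)\le2H(z)\log(H(z)/H(z/2))$. For $z\le\sigma$, this is at most $C(1+\zeta^2)e^{C\zeta}\Upsilon(z)$ by \eqref{small}. For $z>\sigma$, use $\log\frac1x\le(1-x)(1+\log\frac1x)$, valid for $0<x\le1$, to get
\[
zH'(z)\le2\big(1-H(z/2)\big)\Big(1+\log\frac1{H(\sigma/2)}\Big)\le C(1+\zeta^2)\big(1-H(z/2)\big).
\]
We conclude by \eqref{large} and $\Upsilon(z)\ge1$.

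\emph{Lower bound.} Let $\lambda=C_2e^{C_2\zeta^2}$ with $C_2$ large. If $z\le\sigma/\lambda$, then \eqref{small} gives $H(\lambda z)\ge eH(z)$. Hence $zH'(z)\ge H(z)/\lambda$ by \eqref{conv}, which suffices.

If $z>\sigma/\lambda$, take $z_+=C_3(z+\sigma+\sigma\zeta)$. For large $C_3$, \eqref{large} gives $1-H(z_+)\le\frac12(1-H(z))$. Since $\log H(z_+)-\log H(z)\ge H(z_+)-H(z)$, \eqref{conv} yields
\[
H'(z)\ge H(\sigma/\lambda)\,\frac{1-H(z)}{2z_+}\ge\frac c\sigma\,e^{-C(\zeta^2+z^2/\sigma^2)} .
\]
Finally, $\Upsilon(z)/z\le\sigma^{-1}(z/\sigma)^{\alpha-1}\le\sigma^{-1}e^{z^2/\sigma^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Multiply $H'(z_2)$ by the density of $u(\xi_0)$, whose variance lies in $[c,C]$. Then use $\zeta\le C|z_1|$ and $z_2^2/\sigma^2\le2(z_2/\sigma-C\zeta)_+^2+2C^2\zeta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(a)}

\begin{lemma}\label{tail}
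Let $U$ be a continuous Gaussian process on $[0,1]$ with $U(0)=0$. Suppose that its mean $\mu$ and variance $V$ are $C^1$ on $]0,1]$, and that
\[
\Var(U(\tau)-U(\tau'))\asymp|\tau-\tau'|^{1/2},\qquad V'(\tau)\asymp\tau^{-1/2},\qquad|\mu'(\tau)|\le C\tau^{-1/2}.
\]
Suppose also that $\sup U$ has a continuous density $f$ on $]0,\infty[$. Then for $w\ge w_0$,
\[
f(w)\asymp w^2\exp\big(-(w-\mu(1))^2/(2V(1))\big),
\]
where $w_0$ and the constants depend only on those in the hypotheses.
\end{lemma}
\begin{proof}
The tail estimate follows the method of Pickands and Piterbarg. Consider a centered stationary Gaussian process with covariance $e^{-b|\tau|^{1/2}}$, and let $y\ge1$. By \cite[Lemma D.1 and Theorem D.2]{Pit}, it exceeds $y$ on $[0,y^{-4}]$ with probability of order $y^{-1}e^{-y^2/2}$, and on $[0,1]$ with probability of order $y^3e^{-y^2/2}$. By stationarity and subadditivity, the probability for an interval of length $l\in[y^{-4},1]$ is of order $ly^3e^{-y^2/2}$.

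On $[\frac12,1]$, the process $\bar U=(U-\mu)/\sqrt V$ satisfies $\E(\bar U(\tau)-\bar U(\tau'))^2\asymp|\tau-\tau'|^{1/2}$ for $|\tau-\tau'|\le c$. Its correlation therefore lies between two covariances of the above form. By Slepian's inequality, the same estimate holds for $\bar U$ on intervals of length $l\in[y^{-4},c]$.

Put $y_\tau=(w-\mu(\tau))/\sqrt{V(\tau)}$. For large $w$, both $y_\tau$ and $-\partial_\tau y_\tau$ are of order $w$ on $[\frac12,1]$. Cut this interval into equal pieces of length of order $w^{-2}$, numbered $j=0,1,\dots$ from the right. On the $j$th piece $y_\tau\ge y_1+cj/w$, so $U$ exceeds $w$ there with probability at most $Cwe^{-y_1^2/2-cj}$. On the piece $j=0$ we have $y_\tau\le y_1+C/w$, so the probability is at least $cwe^{-y_1^2/2}$. On $[0,\frac12]$ we have $V\le V(1)-c$, so this interval is negligible by Borell's inequality. Hence, for large $w$,
\[
\Lambda(w):=-\log\P\{\sup U\le w\}\asymp w\exp\big(-(w-\mu(1))^2/(2V(1))\big).
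\]
In particular, $\Lambda(w-1/w)\le C\Lambda(w)$, and $\Lambda(w+\lambda/w)\le\frac12\Lambda(w)$ for a large constant $\lambda$. By \eqref{conv}, $f(w)\asymp w\Lambda(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Here $\sigma=\delta_1^{1/4}$ and $\zeta\le1$. We apply the lemma to the two processes
\[
\sigma^{-1}(X+z_1m)(s_0+\delta_1\tau,y_0)\qquad\text{and}\qquad\sigma^{-1}\big(u(s_0+\delta_1\tau,y_0)-u(\xi_0)\big).
\]
Their suprema have continuous densities by Theorem \ref{T1}. The hypothesis on increments follows from \eqref{inclow} and the standard upper bound.

Let $G_r=G(r,y_0,y_0)$. This function is nonincreasing by the eigenfunction expansion, and $G_r\asymp r^{-1/2}$ on $]0,2T]$. So $k(t)=G_{t-s_0}-G_{t+s_0}$ is nonnegative, and $1+k(t)\asymp(t-s_0)^{-1/2}$ for $t>s_0$ in $I$. By \eqref{cov}, at the point $(t,y_0)$,
\[
\partial_t\Var X=G_{2t}+(1+m)k(t),\qquad\partial_t\Var(u-u(\xi_0))=G_{2t}+k(t),\qquad
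\partial_tm=-\frac{k(t)}{2\Var u(\xi_0)} .
\]
As $G_{2t}\asymp1$, $1+m\asymp1$ and $\zeta\le1$, the hypotheses on $V$ and $\mu$ hold.

For both processes, the density of $\sup U$ at $w\ge w_0$ is thus comparable to $w^2$ times the density of $U(1)$. For $0<w\le w_0$, the density of $U(1)$ is of order $1$ and that of $\sup U$ is of order $w^2$. The latter follows from Proposition \ref{dens} for the first process, and by integrating Theorem \ref{T3} in $z_1$ for the second. It remains to put $w=z_2/\sigma$ and, for the first process, to multiply by the density of $u(\xi_0)$.
\end{proof}

Some restriction on $z_1$ is necessary in Theorem \ref{T2}(a). Indeed, $m(s_0+\delta_1,y_0)<0$, so $\int_0^\infty z_2^2q\,dz_2\big/\int_0^\infty p\,dz_2\to0$ as $z_1\to+\infty$.

\subsection{Proof of Theorem \ref{T2}(b)}

\emph{Step 1: the model.} On $K$, the covariance of $Z$ is a multiple of the Green function of the symmetric $\frac32$-stable process killed on hitting $s_0$. Therefore the inverse $A$ of each of its covariance matrices at distinct times $t_i>s_0$ has nonpositive off-diagonal entries and nonnegative row sums \cite[Sections 4.2 and 13.1]{MR}. It follows that
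\[
(a,x,g)\mapsto1_{\{x\le g\}}\exp\big(-\tfrac12(x-a\mathbf 1)^{\top}A(x-a\mathbf 1)\big),\qquad a\in\R,\ x,g\in\R^n,
\]
is log-supermodular. Integration in $x$ preserves this property \cite{KR}. Taking $a=-z$ and passing to the limit over finite sets, we obtain
\begin{equation}\label{mono}
z\mapsto P_K(z+g)/P_K(z+\tilde g)\ \text{ is nondecreasing on }]0,\infty[\ \text{ if }\ \max(g,0)\le\tilde g\le+\infty .
\end{equation}

Let $\lambda>1$. Take $g=0$, and let $\tilde g$ be $0$ up to time $s_0+\lambda^{-4}\delta_1$ and $+\infty$ afterwards. By scaling, $P_K(z)/P_K(\lambda z)$ is nondecreasing. Its limit at $0$ must be $\lambda^{-3}$, since $P_K(z)\asymp(z/\sigma)^3$ for $z\le\sigma$. Hence $z^{-3}P_K(z)$ is nonincreasing. Being bounded, it converges as $z\downarrow0$.

Now let $\|g\|_\rho<\infty$. By \eqref{mono}, both $P_K(z)/P_K(z+|g|)$ and $P_K(z+g)/P_K(z+|g|)$ converge. The first limit is positive by Proposition \ref{wall}. So $z^{-3}P_K(z+g)$ converges as well.

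\emph{Step 2: the solution.} Let $\mathbb B$ be the separable Banach space spanned, in the norm $\|\cdot\|_\rho$, by $m$ and the $f_n$ of Lemma \ref{dec}. For $z\le\sigma$ and $g\in\mathbb B$, put $\psi_z(g)=z^{-3}\P\{X\le z+g\on K\}$. By Proposition \ref{comp}, the concave functions $\log\psi_z$ are uniformly bounded on balls, hence uniformly Lipschitz on balls. So every sequence $z\downarrow0$ has a subsequence along which $\psi_z$ converges pointwise on $\mathbb B$. The limit is positive and continuous, and grows at most exponentially.

By Lemma \ref{dec}, $\E\,\psi_z(g-S)=\E[z^{-3}P_K(z+g-\tilde S)]$. This converges as $z\downarrow0$, by Step 1, Proposition \ref{wall} and dominated convergence. Thus the difference $\Delta$ of two subsequential limits satisfies $\E\,\Delta(g-S)=0$ for all $g\in\mathbb B$. Replacing $g$ by $g-\sum_{n\le n_0}a_nf_n$ and translating the $\cN_n$ gives
\[
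\E\Big[\Delta(g-S)\exp\sum_{n\le n_0}a_n\cN_n\Big]=0 .
\]
These exponentials are total in the $L^2$ space generated by the $\cN_n$, so $\Delta(g-S)=0$ a.s. Since $\Delta$ is continuous and $\P\{\|S\|_\rho<\epsilon\}>0$ for all $\epsilon>0$, we get $\Delta(g)=0$.

Therefore $z^{-3}H(z)=\psi_z(-z_1m)$ has a limit in $]0,\infty[$. Apply \eqref{conv} with $z_\pm=(1\pm\epsilon)z$, and let $z\downarrow0$ and then $\epsilon\downarrow0$. This gives $zH'(z)/H(z)\to3$, so $H'(z)/z^2$ has a limit in $]0,\infty[$.\qed

\section{Two-sided bounds on the density of $M_0$}\label{S7}

We work in setting (II). Put $\Lambda(w)=-\log\P\{M_0\le\delta_1^{1/4}w\}$. This function is convex, and $\delta_1^{1/4}p_0(\delta_1^{1/4}w)=|\Lambda'(w)|e^{-\Lambda(w)}$.

\subsection{Estimates for the distribution function}

\begin{prop}\label{M0}
\begin{itemize}
\item[(a)] For $w\le1$, $\ cw^\gamma e^{-CN/w^2}\le e^{-\Lambda(w)}\le Cw^\gamma e^{-cN/w^2}$.
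\item[(b)] For $w\ge\frac12$, $\ c(1+N)e^{-Cw^2}\le\Lambda(w)\le C(1+N)e^{-cw^2}$.
\item[(c)] There is a universal $\kappa\in\,]0,\infty[$ such that $\lim_{w\downarrow0}w^2\Lambda(w)=\kappa N$ whenever $N>0$.
\end{itemize}
\end{prop}
\begin{proof}
Let $U$ be $u$ or $v$, and let $t>0$. For $U=u$, assume $t\le T$ and $[y_0,y_0+\ell]\subset J$. At the points $(t,y_0+j\sqrt t)$, $0\le j\le\ell/\sqrt t$, the variances are of order $\sqrt t$. By \eqref{decay}, the row sums of the covariance matrix are at most $C\sqrt t$. Theorem \ref{tools}(d) therefore gives, for $z>0$,
\begin{equation}\label{slice}
-\log\P\{U\le z\on\{t\}\times[y_0,y_0+\ell]\}\ge c\,(1+\ell/\sqrt t)\,e^{-Cz^2/\sqrt t}.
\end{equation}
Next, $\P\{v\le0\on Q\}$ is the same for all cells $Q$, and it is positive by Proposition \ref{wall}. For $1\le a\le a'$, cover $[a^2,a'^2]\times[0,\ell]$ by cells. Slepian's inequality yields
\begin{equation}\label{extend}
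\Pi_v(a,\ell)\ge\Pi_v(a',\ell)\ge\Pi_v(a,\ell)\exp\big(-C(1+\ell/a+\log(a'/a))\big).
\end{equation}

(a) By Proposition \ref{comp}, $e^{-\Lambda(w)}\asymp\Pi_v(w^{-2},Nw^{-2})$. So we must show that
\begin{equation}\label{Piv}
ca^{-\gamma/2}e^{-C\ell}\le\Pi_v(a,\ell)\le Ca^{-\gamma/2}e^{-c\ell},\qquad a\ge1,\ \ell\ge0 .
\end{equation}
For $\ell\le1$, this is Proposition \ref{powers}. For $\ell\ge a$, combine $\Pi_v(1,\ell)\ge\Pi_v(1,1)^{1+\ell}$ with \eqref{extend}, and use \eqref{slice} at $t=1$. This gives $e^{-C\ell}\le\Pi_v(a,\ell)\le e^{-c\ell}$, and the power of $a$ is absorbed in the exponentials. For $1\le\ell\le a$, \eqref{factor} with $r=\ell$ gives $\Pi_v(a,\ell)\asymp\Pi_v(\ell,\ell)(a/\ell)^{-\gamma/2}$. So \eqref{Piv} follows from the previous case.

(b) The lower bound is \eqref{slice} with $U=u$ and $t=\delta_1$. For the upper bound, cut $K$ into at most $1+N$ rectangles of width at most $\delta_1^{1/2}$. On each, $u$ stays below $\delta_1^{1/4}w$ with probability at least $\max(c,1-Ce^{-cw^2})$, by (a) and Borell's inequality. Since $\Gamma_u\ge0$, Slepian's inequality bounds $e^{-\Lambda(w)}$ below by the product of these probabilities.

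(c) Fix $a\ge1$. By Slepian's inequality and stationarity in $x$, the function $\ell\mapsto-\log\Pi_v(a,\ell)$ is subadditive. So $\kappa_a=-\lim_{\ell\to\infty}\ell^{-1}\log\Pi_v(a,\ell)$ exists. It is nondecreasing in $a$ and lies in $[c,C]$ by \eqref{Piv}. Let $\kappa=\lim_{a\to\infty}\kappa_a$. Apply \eqref{extend} with $a'=w^{-2}$ and $\ell=Nw^{-2}$. It shows that all limit points of $w^2\Lambda(w)/N$ lie in $[\kappa_a,\kappa_a+C/a]$. Now let $a\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

(a) We use \eqref{conv} at the points $w/2<w<\lambda w$, where $\lambda$ is a large constant. For $w\ge1$, Proposition \ref{M0}(b) gives $\Lambda(\lambda w)\le\frac12\Lambda(w)$, and hence
\begin{equation}\label{d1}
c(1+N)e^{-Cw^2}\le|\Lambda'(w)|\le C(1+N)e^{-cw^2},\qquad w\ge1 .
\end{equation}
For $w\le1$, Proposition \ref{M0}(a) gives $\Lambda(w/2)-\Lambda(w)\le C(1+N/w^2)$. For $w\le1/\lambda$, it also gives
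\[
\Lambda(w)-\Lambda(\lambda w)\ge\gamma\log\lambda-C+(c-C\lambda^{-2})N/w^2\ge c'(1+N/w^2).
\]
For $1/\lambda\le w\le1$, convexity gives $|\Lambda'(w)|\ge|\Lambda'(1)|\ge c(1+N)$. Thus
\begin{equation}\label{d2}
|\Lambda'(w)|\asymp w^{-1}(1+N/w^2),\qquad w\le1 .
\end{equation}
We now multiply by $e^{-\Lambda(w)}$ and use Proposition \ref{M0} again. This yields
\begin{align*}
c(1+N)w^{\gamma-1}e^{-CN/w^2}&\le|\Lambda'|e^{-\Lambda}\le Cw^{\gamma-1}e^{-cN/w^2},&&w\le1,\\
c(1+N)e^{-Cw^2-CNe^{-cw^2}}&\le|\Lambda'|e^{-\Lambda}\le C(1+N)e^{-cw^2-cNe^{-Cw^2}},&&w\ge1 .
\end{align*}
In both lines, the left-hand side is at least $\Theta_b(w)$ for a large constant $b$, and the right-hand side is at most $\Theta_b(w)$ for a small one.

(b) The limit follows from Proposition \ref{M0}(c) and \eqref{d2}, since $N/w^2=\delta_2/z^2$ when $z=\delta_1^{1/4}w$.

For smoothness, constants may depend on $K$. Let $z>0$ be small. Consider a closed disc with center $z$ and radius $\eta'z$, where the constant $\eta'$ is chosen so that the disc lies in $\Sigma_\eta$. By \eqref{growth}, $|H|\le e^{C/z^2}$ on this disc. By Proposition \ref{M0}(a), $|H|\le e^{-c/z^2}$ on its real diameter. Apply the two-constants theorem in each half-disc. The harmonic measure of the diameter tends to $1$ near the center, so $|H|\le e^{-c/(2z^2)}$ on a concentric disc of radius $\eta''z$, with $\eta''>0$ independent of $z$. By Cauchy's estimates, every derivative of $H$ tends to $0$ as $z\downarrow0$. Hence the extension of $p_0=H'$ by zero is $C^\infty$ on $\R$.\qed

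\begin{thebibliography}{99}\small
\bibitem{Aur} F. Aurzada. On the one-sided exit problem for fractional Brownian motion. \emph{Electron. Commun. Probab.} 16 (2011), 392--404.
\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015), 643--689.
\bibitem{DNP} R.C. Dalang, D. Nualart and F. Pu. Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line. arXiv:2508.11859.
\bibitem{DP} R.C. Dalang and F. Pu. On the density of the supremum of the solution to the linear stochastic heat equation. arXiv:1812.05310.
\bibitem{DW} M. Delorme and K.J. Wiese. Maximum of a fractional Brownian motion: analytic results from perturbation theory. \emph{Phys. Rev. Lett.} 115 (2015), 210601.
\bibitem{DM} A. Dembo and S. Mukherjee. No zero-crossings for random polynomials and the heat equation. \emph{Ann. Probab.} 43 (2015), 85--118.
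\bibitem{FN} C. Florit and D. Nualart. A local criterion for smoothness of densities and application to the supremum of the Brownian sheet. \emph{Statist. Probab. Lett.} 22 (1995), 25--31.
\bibitem{Har} G. Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130 (2004), 415--440.
\bibitem{KSTZ} G. Karali, A. Stavrianidi, K. Tzirakis and P. Zoubouloglou. On the density of the supremum of nonlinear SPDEs. arXiv:2603.12186.
\bibitem{KR} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. \emph{J. Multivariate Anal.} 10 (1980), 467--498.
\bibitem{Krug} J. Krug, H. Kallabis, S.N. Majumdar, S.J. Cornell, A.J. Bray and C. Sire. Persistence exponents for fluctuating interfaces. \emph{Phys. Rev. E} 56 (1997), 2702--2712.
\bibitem{LZN} N. Lanjri Zadi and D. Nualart. Smoothness of the law of the supremum of the fractional Brownian motion. \emph{Electron. Commun. Probab.} 8 (2003), 102--111.
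\bibitem{LN} P. Lei and D. Nualart. A decomposition of the bifractional Brownian motion and some applications. \emph{Statist. Probab. Lett.} 79 (2009), 619--624.
\bibitem{Lif} M.A. Lifshits. \emph{Gaussian Random Functions}. Kluwer, 1995.
\bibitem{MR} M.B. Marcus and J. Rosen. \emph{Markov Processes, Gaussian Processes, and Local Times}. Cambridge University Press, 2006.
\bibitem{Mol} G.M. Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205 (1999), 97--111.
\bibitem{Mon} C. M\"onch. Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374.
\bibitem{Pit} V.I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. Amer. Math. Soc., 1996.
\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
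\bibitem{Sharp} \emph{Sharp persistence asymptotics for fractional Brownian motion}. Preprint, arXiv:2612.33510.
\end{thebibliography}
\end{document}
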